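\documentclass{amsart}

\usepackage[hmargin=3.5cm,top=3cm,bottom=3cm,includehead]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\LL{{\mathcal L}}
\newcommand\Sch{{\mathcal S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\title[Gaussian tails and relaxation for the Landau equation]
{Gaussian tails and the optimal relaxation rate for the homogeneous
Landau equation with hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q20, 35B40, 82C40}
\keywords{Landau equation; hard potentials; Gaussian moments; spectral gap;
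exponential decay}

\begin{document}

\begin{abstract}
We give a short proof of Carrapatoso's theorem that weak solutions of the
spatially homogeneous Landau equation with hard potentials relax to the
Maxwellian $\mu$ at the exponential rate given by the linearised spectral gap.
The main observation is that, at unit temperature, the moment
$\int f e^{\alpha|v|^2}$ is created instantly for every $\alpha<1/3$. Since
$1/3>1/4$, the solution enters the space $L^2(\mu^{-1/2})$ in which the
linearised operator is self-adjoint, and one energy estimate in that space
gives the result. No semigroup theory is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

The subject of this note is the speed at which solutions of the spatially
homogeneous Landau equation with hard potentials approach equilibrium.
Desvillettes and Villani \cite{DV2} obtained an algebraic rate, and Carrapatoso
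\cite{Car} improved it to the exponential rate predicted by linearisation. Our
purpose is to obtain this improvement by an elementary argument.

\smallskip

We first fix the notation. Throughout, $\gamma\in(0,1]$. The unknown
$f=f_t(v)\ge0$, where $t\ge0$ and $v\in\R^3$, solves
\begin{equation}\label{eq:landau}
\partial_t f=Q(f,f),\qquad f_{|t=0}=f_0 .
\end{equation}
With summation over repeated indices, the collision operator is
\begin{equation}\label{eq:Q}
Q(g,f)=\partial_i\big[(a_{ij}*g)\,\partial_jf-(b_i*g)\,f\big]
=(a_{ij}*g)\,\partial_{ij}f-(c*g)\,f,
\end{equation}
where
\[
a_{ij}(z)=|z|^\gamma\big(|z|^2\delta_{ij}-z_iz_j\big),\quad
b_i=\partial_ja_{ij}=-2|z|^\gamma z_i,\quad
c=\partial_ib_i=-2(\gamma+3)|z|^\gamma .
\]
Mass, momentum and energy are conserved, and we normalise them by
\begin{equation}\label{eq:norm}
\int f_0\,dv=1,\qquad \int vf_0\,dv=0,\qquad \int|v|^2f_0\,dv=3 .
\end{equation}
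The corresponding equilibrium is $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. As
$Q(\mu,\mu)=0$, the difference $h=f-\mu$ obeys
\begin{equation}\label{eq:h}
\partial_th=\LL h+Q(h,h),\qquad \LL h:=Q(\mu,h)+Q(h,\mu).
\end{equation}
We write $\la v\ra=(1+|v|^2)^{1/2}$ and $\|u\|_{L^p(m)}=\|mu\|_{L^p}$, and
similarly for weighted Sobolev spaces. The Schwartz space on $\R^3$ is denoted
by $\Sch$, and
\[
E:=L^2(\mu^{-1/2}),\qquad \la g,h\ra_E=\int gh\,\mu^{-1}\,dv .
\]

\subsection{Known results}

The operator $\LL$ is self-adjoint and nonpositive on $E$, and its kernel is
spanned by $\mu$, $v_i\mu$ and $|v|^2\mu$. It has a spectral gap (Degond--Lemou
\cite{DL}; Baranger--Mouhot \cite{BM} for an explicit bound): there is
$\lambda_0>0$ such that, for $h$ in the domain of $\LL$,
\begin{equation}\label{eq:gap}
\int(1,v,|v|^2)\,h\,dv=0\quad\Longrightarrow\quad
\la\LL h,h\ra_E\le-\lambda_0\|h\|_E^2 .
\end{equation}
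From now on $\lambda_0$ is the best such constant. We only use \eqref{eq:gap}
when $\mu^{-1/2}h\in\Sch$.

For the nonlinear equation, Desvillettes--Villani \cite{DV1,DV2} proved the
creation of polynomial moments and of smoothness, together with algebraic
convergence to $\mu$. Fournier--Heydecker \cite{FH} showed that the smoothing
applies to every weak solution. More recent entropy methods
(Alonso--Bagland--Desvillettes--Lods \cite{ABDL}, and the short argument of
Desvillettes \cite{Des}) give exponential convergence. Their rate depends on
bounds for the solution and is not identified with $\lambda_0$.

The obstacle to reaching $\lambda_0$ is that \eqref{eq:gap} lives in $E$, while
the nonlinear theory of \cite{DV1} has only polynomial weights. It is pointed
out in \cite{Car} that neither the appearance nor the propagation of the
$E$-norm was known. The proof given there follows Mouhot's treatment of the
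Boltzmann equation \cite{Mou}, and transfers the decay of $e^{t\LL}$ from $E$
to weighted $L^p$ spaces through the enlargement theorem of
Gualdani--Mischler--Mouhot \cite{GMM}. This calls for a splitting of $\LL$,
dissipativity and regularisation estimates for its pieces, and a Duhamel
argument. Spectral analysis is likewise used in \cite{ABL2} for the
Landau--Fermi--Dirac equation.

Gaussian decay with \emph{some} exponent $\alpha>0$ is by now known to appear:
see Snelson \cite{Sne} for pointwise bounds by $Ce^{-\alpha|v|^2}$, and
\cite[Proposition~6]{FH} for the moment $\int fe^{\alpha|v|^2}$. However,
$e^{-\alpha|v|^2}$ belongs to $E$ only if $\alpha>1/4$, and these results do
not give such an exponent.

\medskip

We show that the solution does enter $E$, so that no change of space is
necessary. There are three steps:
\begin{enumerate}[(1)]
\item A direct computation, in which the energy fixes the leading coefficient,
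shows that $\int fe^{\alpha|v|^2}$ appears for every $\alpha<1/3$.
\item Interpolation with the known smoothness turns this into pointwise
Gaussian bounds on $h$ and its derivatives.
\item With these bounds, $Q(h,h)$ is a small error in the energy estimate for
\eqref{eq:h} in $E$.
\end{enumerate}

\subsection{Statement of the main result}

The class of solutions is the one used in \cite{DV1,Car}.

\begin{definition}[Weak solutions]
Let $0\le f_0\in L^1(\la v\ra^2)$. A weak solution of \eqref{eq:landau} is a
nonnegative function
\[
f\in C([0,\infty);\mathcal D')\cap L^\infty([0,\infty);L^1(\la v\ra^2))
\cap L^1_{loc}([0,\infty);L^1(\la v\ra^{2+\gamma}))
\]
whose energy never exceeds that of $f_0$ and which satisfies \eqref{eq:landau}
in the sense of distributions, with
\begin{equation}\label{eq:weak}
\int Q(f,f)\varphi=\iint\big[a_{ij}(v-v_*)\partial_{ij}\varphi(v)
+2b_i(v-v_*)\partial_i\varphi(v)\big]f(v)f(v_*)\,dv\,dv_* .
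\end{equation}
\end{definition}

\begin{thm}[Relaxation at the rate of the spectral gap]\label{thm:main}
Let $\gamma\in(0,1]$ and $\delta>0$, and let
$0\le f_0\in L^1(\la v\ra^{2+\delta})$ satisfy \eqref{eq:norm}. For every weak
solution $f$ of \eqref{eq:landau} there is $C>0$ such that
\begin{equation}\label{eq:mainL1}
\forall\,t\ge0,\qquad\|f_t-\mu\|_{L^1}\le Ce^{-\lambda_0t}.
\end{equation}
Moreover, for every $t_0>0$ there is $C_{t_0}>0$ such that
\begin{equation}\label{eq:mainE}
\forall\,t\ge t_0,\qquad
\|f_t-\mu\|_{L^2(\mu^{-1/2})}\le C_{t_0}e^{-\lambda_0t}.
\end{equation}
\end{thm}

Estimate \eqref{eq:mainL1} is the main theorem of \cite{Car}, and
\eqref{eq:mainE} is a stronger form that the proof gives at no extra cost. We
take three facts from the literature: the gap \eqref{eq:gap}, the conservation
laws and smoothing (Theorem~\ref{thm:smooth}), and the convergence
$f_t\to\mu$, for which no rate is needed (Theorem~\ref{thm:conv}). All three
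are also inputs of \cite{Car}, and no result proved in that paper is used. As
in \cite{Mou,Car}, entropy brings the solution near $\mu$ and the linearised
operator then sets the rate. We do not recover the estimates of \cite{Car} on
$e^{t\LL}$ in weighted $L^p$ spaces, which are of independent interest.

\subsection{Organisation of the paper}

Steps (1) and (2) occupy Section~\ref{sec:tails}. Step (3), which finishes the
proof of Theorem~\ref{thm:main}, is carried out in Section~\ref{sec:main}.

\section{Gaussian tails}\label{sec:tails}

In the rest of the paper $f$ is a weak solution as in Theorem~\ref{thm:main},
and $h=f-\mu$. Constants may depend on $f$ and on the fixed parameters, but
never on $t$ or $v$. This section is devoted to the following result.

\begin{thm}\label{thm:tails}
Let $t_0>0$ and $0<\alpha<1/3$.
\begin{enumerate}[(i)]
\item We have $\displaystyle\sup_{t\ge t_0}\int f_t\,e^{\alpha|v|^2}dv<\infty$.
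\item For every $j\in\N$ there are $\eta>0$ and $C>0$ such that
\begin{equation}\label{eq:pointwise}
\forall\,t\ge t_0,\ \forall\,v\in\R^3,\qquad
\sum_{|\beta|\le j}|\partial^\beta h_t(v)|
\le C\,\|h_t\|_{L^1}^{\eta}\,e^{-\alpha|v|^2}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
The point of (i) is the range of $\alpha$. Lemma~\ref{lem:povzner} below is the
Povzner-type computation of \cite{DV1,FH}, arranged so as to keep track of the
leading constant. Partial sums of the exponential series with a time-dependent
coefficient were used for the Boltzmann equation by
Alonso--Ca\~nizo--Gamba--Mouhot \cite{ACGM}. See also \cite{ABL1} for the
creation of exponential moments in the Landau equation.
\end{rem}

\subsection{Regularity of weak solutions}

The next statement comes from \cite[Theorems 3 and 6]{DV1}. For its validity
for \emph{every} weak solution, see \cite[Theorems 2 and 5]{FH}.

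\begin{thm}\label{thm:smooth}
For all $t\ge0$, $f_t$ satisfies \eqref{eq:norm}. For all $t_0>0$ and
$k,\ell\in\N$,
\[
\sup_{t\ge t_0}\|f_t\|_{H^k(\la v\ra^\ell)}<\infty .
\]
\end{thm}

By Sobolev embedding, $(f_t)_{t\ge t_0}$ is bounded in $\Sch$. Since $Q$ maps
$\Sch\times\Sch$ continuously into $\Sch$, the equation then gives
$f\in C^1((0,\infty);\Sch)$. In particular, for $t>0$ the solution is
classical, and \eqref{eq:weak} holds for every polynomial $\varphi$.

\subsection{Two elementary inequalities}

\begin{lem}\label{lem:povzner}
Let $0\le g\in\Sch$ satisfy \eqref{eq:norm} and $\int g\la v\ra^3\le M$. Let
$0<\alpha<1/3$, and let $\phi$ be a polynomial with $0\le\phi''\le\alpha\phi'$
on $[0,\infty)$. Then
\[
\int Q(g,g)\,\phi(|v|^2)\,dv\le4\int g\,\phi'(|v|^2)
\Big[(M+3)\la v\ra^2-(1-3\alpha)|v|^{2+\gamma}\Big]dv .
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:povzner}]
Put $\varphi(v)=\phi(|v|^2)$ and $z=v-v_*$, so that
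$\partial_i\varphi=2\phi'v_i$ and
$\partial_{ij}\varphi=2\phi'\delta_{ij}+4\phi''v_iv_j$. From the identities
\[
a_{ii}(z)=2|z|^{\gamma+2},\qquad
a_{ij}(z)v_iv_j=|z|^\gamma|v\times v_*|^2,\qquad
|z|^2-2z\cdot v=|v_*|^2-|v|^2,
\]
we get
\begin{equation}\label{eq:kernel}
a_{ij}(z)\partial_{ij}\varphi+2b_i(z)\partial_i\varphi
=4|z|^\gamma\Big[\big(|v_*|^2-|v|^2\big)\phi'+|v\times v_*|^2\phi''\Big]
\le4\phi'\,|z|^\gamma P,
\end{equation}
where $P:=|v_*|^2-|v|^2+\alpha|v|^2|v_*|^2$. Because $\gamma\le1$, we have
$\big||z|^\gamma-|v|^\gamma\big|\le|v_*|^\gamma\le\la v_*\ra$. Also
$|P|\le\la v\ra^2\la v_*\ra^2$, and therefore
\[
|z|^\gamma P\le|v|^\gamma P+\la v\ra^2\la v_*\ra^3 .
\]
The normalisation \eqref{eq:norm} gives
$\int P\,g(v_*)\,dv_*=3-(1-3\alpha)|v|^2$. Hence
\[
\int|z|^\gamma P\,g(v_*)\,dv_*
\le3|v|^\gamma-(1-3\alpha)|v|^{2+\gamma}+M\la v\ra^2 .
\]
Since $\phi'\ge0$ and $|v|^\gamma\le\la v\ra^2$, the claim follows from
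\eqref{eq:weak} and \eqref{eq:kernel}.
\end{proof}

The second inequality is a classical one of Gagliardo--Nirenberg type. We
recall its proof.

\begin{lem}\label{lem:interp}
Let $0\le j<k$ be integers and $\theta=\frac{k-j}{k+3}$. For all $u\in\Sch$ and
$v\in\R^3$,
\[
\sum_{|\beta|\le j}|\partial^\beta u(v)|
\le C_k\,\|u\|_{L^1(B(v,1))}^{\theta}\,\|u\|_{W^{k,\infty}}^{1-\theta}.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
Let $L$ be the mean of $|u|$ on $B(v,1)$ and $N=\|u\|_{W^{k,\infty}}$. Then
$L\le N$, and we may assume $L>0$. For $r\in(0,1]$, the polynomial
$p(w)=\sum_{|\beta|<k}r^{|\beta|}\partial^\beta u(v)\,w^\beta/\beta!$ differs
from $u(v+rw)$ by at most $C_kr^kN$ on $B(0,1)$. Thus
$\|p\|_{L^1(B(0,1))}\le C_k(r^{-3}L+r^kN)$. All norms on polynomials of degree
less than $k$ are equivalent, so
\[
r^j\sum_{|\beta|\le j}|\partial^\beta u(v)|\le C_k\big(r^{-3}L+r^kN\big).
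\]
It remains to take $r=(L/N)^{1/(k+3)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tails}}

\noindent{\it Step 1. Proof of (i).}
Set $T=t_0/2$, $q=1+2/\gamma$ and $M=\sup_{t\ge T}\int f_t\la v\ra^3$, which is
finite by Theorem~\ref{thm:smooth}. We switch the weight on gradually during a
time interval $[s,s+T]$, where $s\ge T$ is arbitrary. Let
$e_n(x)=\sum_{m=0}^nx^m/m!$ and, for $n\ge2$,
\[
I_n(\tau):=\int f_{s+T\tau}(v)\,e_n\big(\alpha\tau^q|v|^2\big)\,dv,
\qquad0\le\tau\le1 .
\]
This function is $C^1$, and $I_n(0)=1$. Since $e_n'=e_{n-1}$ and
$0\le e_{n-2}\le e_{n-1}$ on $[0,\infty)$, Lemma~\ref{lem:povzner} applies to
$\phi(x)=e_n(\alpha\tau^qx)$ and yields
\begin{multline*}
I_n'(\tau)\le\alpha\int f_{s+T\tau}\;e_{n-1}\big(\alpha\tau^q|v|^2\big)\\
\times\Big[q\tau^{q-1}|v|^2+4T(M+3)\tau^q\la v\ra^2
-4T(1-3\alpha)\tau^q|v|^{2+\gamma}\Big]dv .
\end{multline*}
Put $\rho=\tau^{1/\gamma}|v|$. By the choice of $q$,
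\[
\tau^{q-1}|v|^2=\rho^2,\qquad\tau^q\la v\ra^2\le1+\rho^2,\qquad
\tau^q|v|^{2+\gamma}=\rho^{2+\gamma}.
\]
So $0\le e_{n-1}(\alpha\tau^q|v|^2)\le e^{\alpha\rho^2}$, and the bracket is at
most
\[
\Psi(\rho):=q\rho^2+4T(M+3)(1+\rho^2)-4T(1-3\alpha)\rho^{2+\gamma}.
\]
As $\alpha<1/3$ and $\gamma>0$, $\Psi(\rho)$ is negative for large $\rho$.
Since $f$ has unit mass, we obtain
\[
I_n'(\tau)\le
C_*:=\alpha\sup_{\rho\ge0}\,e^{\alpha\rho^2}\max\{\Psi(\rho),0\}<\infty,
\]
where $C_*$ depends on none of $n$, $s$, $\tau$. Thus $I_n(1)\le1+C_*$, and by
monotone convergence $\int f_{s+T}\,e^{\alpha|v|^2}\le1+C_*$ for all $s\ge T$.

\medskip
\noindent{\it Step 2. Proof of (ii).}
Pick $\alpha<\alpha_1<\alpha_2<1/3$. By (i), $\int|h_t|e^{\alpha_2|w|^2}dw$ is
bounded for $t\ge t_0$. For $w\in B(v,1)$ we have
$\alpha_2|w|^2\ge\alpha_1|v|^2-C$, whence
\[
\|h_t\|_{L^1(B(v,1))}\le Ce^{-\alpha_1|v|^2}.
\]
Choose $k$ so large that $\theta=\frac{k-j}{k+3}>\alpha/\alpha_1$, and let
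$\eta=\theta-\alpha/\alpha_1$. Then
\[
\|h_t\|_{L^1(B(v,1))}^\theta
\le\|h_t\|_{L^1}^\eta\,\|h_t\|_{L^1(B(v,1))}^{\alpha/\alpha_1}
\le C\|h_t\|_{L^1}^\eta\,e^{-\alpha|v|^2}.
\]
By Theorem~\ref{thm:smooth}, $\|h_t\|_{W^{k,\infty}}$ is bounded for
$t\ge t_0$, so Lemma~\ref{lem:interp} gives \eqref{eq:pointwise}. \qed

\section{Proof of the main result}\label{sec:main}

A crude bound on the collision operator will be enough. Both $|a_{ij}(v-v_*)|$
and $|c(v-v_*)|$ are at most $C\la v\ra^3\la v_*\ra^3$, and the Cauchy--Schwarz
inequality gives $\|g\|_{L^1(\la v\ra^3)}\le C\|g\|_E$. The second form in
\eqref{eq:Q} therefore shows that
\begin{equation}\label{eq:Qbound}
|Q(g,u)(v)|\le C\,\|g\|_E\,\la v\ra^3\sum_{|\beta|\le2}|\partial^\beta u(v)| .
\end{equation}

We also need the following result of Desvillettes and Villani
\cite[Theorem~8]{DV2}, applied to the smooth solution $(f_t)_{t\ge1}$.

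\begin{thm}\label{thm:conv}
There is $C>0$ such that $\int f_t\log(f_t/\mu)\,dv\le Ct^{-2/\gamma}$ for all
$t\ge1$.
\end{thm}

We use it only through the Csisz\'ar--Kullback--Pinsker inequality, to know
that
\begin{equation}\label{eq:conv}
\|h_t\|_{L^1}\longrightarrow0\qquad\text{as }t\to\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t_0>0$ and apply Theorem~\ref{thm:tails} with $\alpha=3/10$. For this
value,
\begin{equation}\label{eq:margin}
\big\|\la v\ra^3e^{-\alpha|v|^2}\big\|_E^2
=(2\pi)^{3/2}\int\la v\ra^6e^{-|v|^2/10}\,dv<\infty .
\end{equation}

\noindent{\it Step 1. Energy estimate.}
Since $\|h_t\|_{L^1}\le2$ and $\alpha>1/4$, estimate \eqref{eq:pointwise} shows
that $\mu^{-1/2}h_t$ is bounded in $\Sch$ for $t\ge t_0$. Together with
\eqref{eq:h} and \eqref{eq:Qbound}, it also gives
$|h_t|+|\partial_th_t|\le C\la v\ra^3e^{-\alpha|v|^2}$. By \eqref{eq:margin},
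we may therefore differentiate $\|h_t\|_E^2$ under the integral sign.

The conservation laws give $\int(1,v,|v|^2)h_t=0$, so \eqref{eq:gap} applies to
$h_t$. For the nonlinear term, \eqref{eq:Qbound}, \eqref{eq:pointwise} with
$j=2$, and \eqref{eq:margin} provide $K,\eta>0$ such that
\[
\|Q(h_t,h_t)\|_E\le K\,\|h_t\|_{L^1}^\eta\,\|h_t\|_E .
\]
Consequently, for $t\ge t_0$,
\[
\frac12\frac{d}{dt}\|h_t\|_E^2
=\la\LL h_t,h_t\ra_E+\la Q(h_t,h_t),h_t\ra_E
\le\big(-\lambda_0+K\|h_t\|_{L^1}^\eta\big)\|h_t\|_E^2,
\]
and Gronwall's lemma yields
\begin{equation}\label{eq:gronwall}
\|h_t\|_E\le\|h_{t_0}\|_E\,
\exp\Big(-\lambda_0(t-t_0)+K\int_{t_0}^t\|h_s\|_{L^1}^\eta\,ds\Big).
\end{equation}

\noindent{\it Step 2. Conclusion.}
By \eqref{eq:conv}, $K\|h_s\|_{L^1}^\eta\le\lambda_0/2$ for large $s$, so
\eqref{eq:gronwall} gives $\|h_t\|_E\le Ce^{-\lambda_0t/2}$. By the
Cauchy--Schwarz inequality $\|h_t\|_{L^1}\le\|h_t\|_E$, and hence
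$\int_{t_0}^\infty\|h_s\|_{L^1}^\eta\,ds<\infty$. Inserting this in
\eqref{eq:gronwall} proves \eqref{eq:mainE}. Finally, \eqref{eq:mainL1} follows
for $t\ge1$ from \eqref{eq:mainE} with $t_0=1$, and for $t\le1$ from
$\|h_t\|_{L^1}\le2$.
\end{proof}

\end{document}
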